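# A general-position proof that the Weil–Petersson completion has finite rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamada proved that the Weil–Petersson completion of Teichmüller space satisfies Jung's inequality in dimension $6g-6$, and hence has the finite rank property FR. We give a one-page proof with the same constant. It uses only the CAT(0) inequality, the decomposition into strata, and the fact that a Lipschitz image of an $n$-cube has measure zero in $\mathbb R^{n+1}$. The same proof applies to the Teichmüller–Coxeter complex.

## 1. Introduction

A geodesic metric space is *CAT(0)* if every constant-speed geodesic $(x_t)_{0\le t\le 1}$ and every point $p$ satisfy

$$d(x_t,p)^2\le (1-t)\,d(x_0,p)^2+t\,d(x_1,p)^2-t(1-t)\,d(x_0,x_1)^2. \tag{1}$$

A *Hadamard space* is a complete CAT(0) space. It is *FR*, in the sense of Korevaar and Schoen (see [Y2]), if there are $\varepsilon_0>0$ and $D_0$ such that every subset of finite diameter $D>D_0$ lies in a ball of radius $(1-\varepsilon_0)D/\sqrt2$. Balls are closed throughout. Put

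$$r_k=\sqrt{\frac{k}{2(k+1)}}\qquad(k=0,1,2,\dots).$$

Let $\overline{\mathcal T}$ be the Weil–Petersson completion of the Teichmüller space of a closed surface of genus $g\ge2$.

**Theorem 1** (Yamada [Y2]). *Let $n=6g-6$. Every nonempty bounded set $Y\subset\overline{\mathcal T}$ lies in a ball of radius $r_n\operatorname{diam}Y$. Thus $\overline{\mathcal T}$ is FR, with $D_0=0$ and $\varepsilon_0=1-\sqrt{n/(n+1)}$.*

### Previous proofs

Yamada embeds $\overline{\mathcal T}$ in a Coxeter complex $\mathcal D$ made of infinitely many copies of $\overline{\mathcal T}$, and proves that $\mathcal D$ is CAT(0). Using Wolpert's computation of the tangent cones of $\overline{\mathcal T}$ [W2], he shows that $\mathcal D$ has Euclidean tangent cones and extendable geodesics. He then applies Carathéodory's theorem in the tangent cone at a circumcenter.

The shortest route I know in the later literature is through Caprace and Lytchak [CL, Theorem 1.3]. They prove the same inequality in every CAT(0) space whose compact subsets have topological dimension at most $n$. This applies to $\overline{\mathcal T}$ by the countable sum theorem of dimension theory. Their proof combines three results:

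- the inequality for $n+1$ points, due to Lang and Schroeder [LS, Theorem A];
- a topological Helly theorem, taken from Kleiner [K, Proposition 5.3];
- the finite intersection property of bounded closed convex sets.

The Helly theorem is the substantial step. Ivanov [I] gave a short proof of it from Sperner's lemma and covering dimension; see also Bridson [B].

### What is new

We prove the following statement directly from (1).

**Theorem 2.** *Let $X$ be a Hadamard space covered by countably many Lipschitz images of $[0,1]^n$. Then every nonempty bounded set $Y\subset X$ lies in a ball of radius $r_n\operatorname{diam}Y$.*

The statement also follows from [CL] and dimension theory. The contribution here is the proof. We keep the outline of [CL], passing from $n+1$ points to finite sets and then to bounded sets. However, the Helly theorem and all of the dimension theory are replaced by one observation:

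> After adding small generic constants to finitely many squared distance functions, no $n+2$ of them agree at any point of $X$.

Breaking ties by generic weights is familiar from linear programming and Euclidean power diagrams. I have not seen it used for this problem. We also prove the required case of the Lang–Schroeder inequality by a short induction. The resulting proof of Theorem 1 uses no auxiliary space, angles, tangent cones, geodesic extension, homology or Sperner-type lemma.

Sections 2 and 3 contain the entire proof of Theorem 1. Section 4, which is not needed for it, recovers Yamada's companion result that $\mathcal D$ is FR.

## 2. Proof of Theorem 2

We first recall the standard argument for the existence of centers. Let $P\subset X$ be nonempty and bounded, let $a_p\in[0,1]$ for $p\in P$, and put

$$f(x)=\sup_{p\in P}\bigl(d(x,p)^2+a_p\bigr).$$

This function is continuous and nonnegative, and (1) gives

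$$f(x_t)\le(1-t)f(x_0)+tf(x_1)-t(1-t)\,d(x_0,x_1)^2 .$$

Taking $t=\frac12$ shows that minimizing sequences are Cauchy, so $f$ attains its minimum at a point $c$. Taking $x_0=c$, using $f(x_t)\ge f(c)$, dividing by $t$ and letting $t\to0$ gives

$$f(x)\ge f(c)+d(x,c)^2\qquad\text{for all }x\in X. \tag{2}$$

When all $a_p=0$, we call $c$ the *center* of $P$. Then $\operatorname{rad}P:=\sqrt{f(c)}$ is the least radius of a ball containing $P$.

Theorem 2 is trivial for a single point. After rescaling we may therefore assume $\operatorname{diam}Y=1$, and we must show that $\operatorname{rad}Y\le r_n$.

### Step 1. Any $k+1$ points $p_0,\dots,p_k$ of $Y$ lie in a ball of radius $r_k$

This is clear for $k=0$. For $k\ge1$, note that

$$r_{k-1}<r_k\qquad\text{and}\qquad 1-r_{k-1}^2=\frac1{4r_k^2}.$$

By induction, some point $x$ is within $r_{k-1}$ of $p_1,\dots,p_k$. If $d(p_0,x)\le r_k$, we are done. Otherwise let $z$ be the point of the segment $[p_0,x]$ at distance $r_k$ from $p_0$, and put $t=r_k/d(p_0,x)$. For $1\le i\le k$, inequality (1) gives

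$$d(z,p_i)^2\le(1-t)+t\,r_{k-1}^2-\frac{1-t}{t}\,r_k^2
= r_k^2-\frac1t\Bigl(r_k-\frac{t}{2r_k}\Bigr)^2\le r_k^2 .$$

So $z$ is within $r_k$ of all $k+1$ points.

### Step 2. Every nonempty finite $F\subset Y$ has $\operatorname{rad}F\le r_n$

For $a\in\mathbb R^F$ and $p\in F$, write $f_p(x)=d(x,p)^2+a_p$. We claim that for almost every $a$, no $n+2$ of the functions $f_p$ agree at any point of $X$.

Given distinct $p_0,\dots,p_{n+1}\in F$, define

$$\Phi:X\to\mathbb R^{n+1},\qquad \Phi(x)=\bigl(d(x,p_0)^2-d(x,p_i)^2\bigr)_{i=1}^{n+1}.$$

This map is Lipschitz on bounded sets. So $\Phi(X)$ is a countable union of Lipschitz images of $[0,1]^n$. Each such image is covered by $N^n$ balls of radius $O(1/N)$ for every $N$, and hence has measure zero in $\mathbb R^{n+1}$.

The functions $f_{p_0},\dots,f_{p_{n+1}}$ agree somewhere exactly when

$$(a_{p_i}-a_{p_0})_{i=1}^{n+1}\in\Phi(X).$$

The left side is a surjective linear function of $a$, so this happens only for a null set of $a$. There are finitely many tuples $(p_0,\dots,p_{n+1})$, and the claim follows.

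Fix $0<\varepsilon<1$ and choose such an $a$ in $[0,\varepsilon]^F$. Let $c$ minimize $f=\max_{p\in F}f_p$. The set

$$A=\{p\in F: f_p(c)=f(c)\}$$

has at most $n+1$ elements. By Step 1, some point $z$ satisfies $f_p(z)\le r_n^2+\varepsilon$ for all $p\in A$.

Suppose that $f(c)>r_n^2+\varepsilon$, and move $c$ slightly toward $z$. Each $f_p$ with $p\in A$ strictly decreases, by convexity. The finitely many other $f_p$ stay below $f(c)$, by continuity. This contradicts the minimality of $f(c)$. Hence

$$(\operatorname{rad}F)^2\le f(c)\le r_n^2+\varepsilon .$$

Now let $\varepsilon\to0$.

### Step 3. From finite sets to $Y$

Let $\rho\le r_n$ be the supremum of the radii of the nonempty finite subsets of $Y$. Given $\varepsilon>0$, choose such a subset $F$ with $(\operatorname{rad}F)^2\ge\rho^2-\varepsilon^2$, and let $c$ be its center. For $y\in Y$, let $c'$ be the center of $F\cup\{y\}$. By (2),

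$$(\operatorname{rad}F)^2+d(c,c')^2\le\max_{p\in F}d(c',p)^2\le\rho^2 .$$

So $d(c,c')\le\varepsilon$, and $d(c,y)\le\varepsilon+\rho$. Since $y$ and $\varepsilon$ were arbitrary, $\operatorname{rad}Y\le\rho\le r_n$. ∎

## 3. Proof of Theorem 1

We use two standard facts. They predate [Y2] and are also its starting point. Both are presented in [W1].

**(W1)** $\overline{\mathcal T}$ is a Hadamard space [Y1, DW, W1].

**(W2)** $\overline{\mathcal T}$ is the augmented Teichmüller space. It is the union of countably many strata $\mathcal T_\sigma$, one for each possibly empty multicurve $\sigma$ of pinched curves. Each stratum is a product of Teichmüller spaces, diffeomorphic to $\mathbb R^{6g-6-2|\sigma|}$. With its own smooth Weil–Petersson metric, it embeds isometrically in $\overline{\mathcal T}$ [M, W1].

Cover each stratum by countably many compact coordinate cubes. The Riemannian metric is bounded on each cube, so the cube maps to $\overline{\mathcal T}$ by a Lipschitz map. Each cube has dimension at most $n=6g-6$, and is therefore a Lipschitz image of $[0,1]^n$. Theorem 2 applies. ∎

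## 4. The Teichmüller–Coxeter complex

Write $X=\overline{\mathcal T}$, and let $S$ be the countable set of isotopy classes of essential simple closed curves. Let $\sigma(x)\subset S$ be the set of curves pinched at $x$, and put $X_s=\{x:s\in\sigma(x)\}$. Define

$$W=\langle\, S\mid s^2=1\text{ for all }s,\ \ st=ts\text{ for disjoint }s,t\,\rangle .$$

For $T\subset S$, let $W_T$ be the subgroup generated by $T$. Killing the other generators defines a retraction $\phi_T:W\to W_T$, so $W_T$ has the analogous presentation on $T$.

Form $\mathcal D_T$ from $W_T\times X$ by identifying $(w,x)$ with $(wt,x)$ whenever $t\in T$ and $x\in X_t$. The copies of $X$ are called *chambers*. Distance is the infimum of the lengths of finite chains of segments, each segment lying in one chamber. In particular, a map that is 1-Lipschitz on each chamber is 1-Lipschitz. Yamada's complex $D(\overline{\mathcal T},\iota)$ is $\mathcal D=\mathcal D_S$.

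**Theorem 3** (Yamada [Y2]). *$\mathcal D$ is a Hadamard space, and Theorem 1 holds for $\mathcal D$ with the same constants.*

The space $\mathcal D$ is a countable union of 1-Lipschitz images of $X$. So the second assertion follows at once from the first and Theorem 2. To avoid relying on [Y2], we prove the first assertion too.

We need two standard properties of the augmented space, which can be read off from extended Fenchel–Nielsen coordinates [W1, §2].

**(W3)** For each $x$ there is $\delta_x>0$ such that $d(x,y)<\delta_x$ implies $\sigma(y)\subset\sigma(x)$.

**(W4)** The Dehn twist $\tau_t$ is an isometry of $X$ with fixed set exactly $X_t$. It preserves $X_s$ when $s$ is disjoint from $t$.

To see that $\tau_t$ moves every $x\notin X_t$, note that it changes $\sigma(x)$ if $t$ crosses $\sigma(x)$. Otherwise it shifts a twist coordinate of the stratum.

We also use three textbook facts about CAT(0) spaces.

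- The fixed set of a 1-Lipschitz self-map is closed and convex, because geodesics are unique.
- Nearest-point projection to a nonempty complete convex set is well defined and 1-Lipschitz [BH, II.2.4].
- Two CAT(0) spaces glued along isometric complete convex subsets form a CAT(0) space, in which both embed isometrically. This is Reshetnyak's theorem [BH, II.11.1], which Yamada also uses.

By (W4), each $X_s$ is closed and convex. Let $\pi_s$ be the projection to it. If $t$ is disjoint from $s$, then $\tau_t$ commutes with $\pi_s$, so

$$\pi_s(X_t)\subset X_t. \tag{3}$$

**Proof that $\mathcal D$ is a Hadamard space.**

*Completeness.* The folding map $[w,x]\mapsto x$ is 1-Lipschitz. By (W3), a chain of length less than $\delta_x$ starting at $[w,x]$ changes chambers only by generators in $\sigma(x)$. Hence distinct points over $x$ are at least $\delta_x$ apart. It follows that the distance on $\mathcal D$ is a metric.

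If $[w_k,x_k]$ is a Cauchy sequence, then $x_k$ converges to some $x$. The sequence $[w_k,x]$ is then also Cauchy, so it is eventually constant. Thus $[w_k,x_k]$ converges.

*Reduction to finite $T$.* The natural map $\mathcal D_T\to\mathcal D$ is 1-Lipschitz and has the 1-Lipschitz left inverse $[w,x]\mapsto[\phi_T(w),x]$. So $\mathcal D_T$ embeds isometrically as a closed subset of $\mathcal D$, and is complete. The space $\mathcal D$ is the directed union of the $\mathcal D_T$ with $T$ finite. It therefore suffices to show that these are CAT(0).

*Induction on $|T|$.* We have $\mathcal D_\emptyset=X$. Suppose that $\mathcal D_U$ is CAT(0), and let $T=U\cup\{s\}$ with $s\notin U$. Let $L\subset U$ consist of the curves disjoint from $s$. Consider the self-map of $\mathcal D_U$ given by

$$[w,x]\mapsto[\phi_L(w),\pi_s(x)].$$

It respects the identifications along $X_t$. For $t\in L$ this follows from (3), and for $t\notin L$ it holds because $\phi_L(t)=1$. The map is a 1-Lipschitz retraction onto

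$$C=\{[w,x]:w\in W_L,\ x\in X_s\}.$$

So $C$ is complete and convex.

The presentations give $W_T=W_U*_{W_L}(W_L\times\langle s\rangle)$. Consider the graph with vertex set $W_T/W_U$ and one edge from $wW_U$ to $wsW_U$ for each coset $w(W_L\times\langle s\rangle)$. It is a tree, since its barycentric subdivision is the Bass–Serre tree of this amalgam [S, I.4.1].

In $\mathcal D_T$, the identifications along the $X_t$ with $t\in U$ assemble the chambers into one copy $w\mathcal D_U$ of $\mathcal D_U$ for each vertex. Since $s$ commutes with $W_L$, the identifications along $X_s$ glue $wC$ to $wsC$ for each edge, by the isometry $wc\mapsto wsc$.

Apply Reshetnyak's theorem, adding one leaf at a time. The space glued over a finite subtree is CAT(0), and it embeds isometrically in the space glued over any larger finite subtree. Every chain lies over a finite subtree. Hence $\mathcal D_T$ is the directed union of these isometrically embedded spaces, and is CAT(0). ∎

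Yamada also proves that geodesics in $\mathcal D$ extend indefinitely. That separate result is neither used nor reproved here.
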